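\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools,esint}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\tr}{tr}
\title[Almost sure Obukhov--Corrsin--Yaglom law]{An almost sure Obukhov--Corrsin--Yaglom law for a kinematic model of turbulence}
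\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study passive scalars in the random $C^\alpha$ velocity field of
\cite{JMDSE}. For Kubo numbers below a fixed threshold, almost every
realization of the field takes $L^2$ data to solutions in $L^2_tH^\gamma_x$
whenever $\alpha+2\gamma<1$. One constant serves for all data and all
diffusivities, and it has finite moments of every order. In expectation we
reach the critical line $\alpha+2\gamma=1$: the second order structure
function is bounded above and below by multiples of $r^{1-\alpha}$ in the
inertial range. These results strengthen a theorem of De Lellis \cite{DL} and
do not need its monotonicity assumption on the wavelets.
\end{abstract}
\maketitle

\section{Introduction}

According to Obukhov, Corrsin and Yaglom \cite{Obukhov,Corrsin,Yaglom}, a
scalar stirred by a turbulent velocity of H\"older exponent $\alpha$ should
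have mean square increments of order $r^{1-\alpha}$ at all distances $r$ above
the diffusive scale. Regularity which persists as the diffusivity vanishes has
been proved for deterministic fields designed for the purpose
\cite{CCS,HCR,BSW} and for Kraichnan's white-in-time model
\cite{GGM,DGP,RowanS}, where \cite{DGP} reaches the critical exponent in the
isotropic case. For random fields correlated in time, see \cite{ABK} on frozen
fields of negative regularity and \cite{LP} for estimates in expectation on
Ornstein--Uhlenbeck fields.

This paper is about the kinematic model of \cite{JMDSE}, for which Fefferman
and Mayboroda \cite{FM} established Richardson dispersion and anomalous
dissipation. De Lellis \cite{DL} bounded the expected squared
$L^2_tH^\gamma_x$ norm of the scalar in this model when $\alpha+2\gamma<1$.
He assumes that the wavelets have a monotonicity property and that the Kubo
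number is small depending on $\gamma$. We remove the first assumption and the
dependence on $\gamma$ in the second. We then prove the estimate for almost
every velocity field, for all data and diffusivities at once. In expectation
we obtain the critical exponent, with a matching lower bound.

\subsection{The kinematic model}
We use the version of the model in \cite{DL}, continued to all positive times.
Let $d\ge2$, $0<\alpha<1$ and $\beta=1-\alpha$. Let $\psi\in C^4_c(\R^d)$ be a
nonzero radial function with support in $\overline{B_{1/8}}$. For $\nu=(p,q)$,
$1\le p<q\le d$, the wavelet $W^\nu=\partial_p\psi\,e_q-\partial_q\psi\,e_p$
is divergence-free. Given a Kubo number $0<\kappa\le1$, the \emph{level}
$j\in\N=\{0,1,\dots\}$ has length, amplitude, strain and lifetime
\[
 \ell_j=2^{-j},\qquad A_j=\ell_j^\alpha,\qquad \lambda_j=\ell_j^{-\beta},
 \qquad \tau_j=\kappa2^{-\lceil\beta j\rceil}.
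\]
Thus $\kappa/2<\tau_j\lambda_j\le\kappa$ and $\tau_j/\tau_{j+1}\in\{1,2\}$.

A \emph{$j$-interval} is an interval $[k\tau_j,(k+1)\tau_j)$, $k\in\N$. Each
$j$-interval $I$ carries a \emph{generation} of level $j$, which is born at
its left endpoint and dies at its right endpoint. The data of the generation
are a shift $\xi$, uniform on $[0,\ell_j)^d$, and coefficients $\eta_i^\nu$,
$i\in(\mathbb Z/2^j\mathbb Z)^d$, with
\[
 \E\eta_i^\nu=0,\qquad \E(\eta_i^\nu)^2=\sigma^2>0,\qquad |\eta_i^\nu|\le M .
\]
All shifts and coefficients of all generations are independent. By induction
on $j$ we define, for $t\in I$,
\[
 u_j(x,t)=A_j\sum_{i\in\mathbb Z^d}\sum_\nu\eta_i^\nu\,
 W^\nu\Big(\frac{x-P_i(t)}{\ell_j}\Big),\qquad
 \dot P_i=u_{<j}(P_i,t),\qquad P_i(\min I)=\ell_ji+\xi,
\]
where $u_{<j}=\sum_{a<j}u_a$. These are fields on
$\T^d=\R^d/\mathbb Z^d$. For small $\kappa$ every realization of
$u=\sum_{j\ge0}u_j$ is divergence-free and bounded in $L^\infty_tC^\alpha_x$;
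see Lemma~\ref{lem:regularity}. Note that $u(\cdot,t)$ depends only on the
generations alive at time $t$.

\subsection{Main theorems}
We write $\norm\cdot$ for the norm of $L^2(\T^d)$, $\bar f$ for the mean of
$f$, and $\delta_zf=f(\cdot+z)-f$. For $0<\mu\le1$ and real $\theta_0\in L^2$,
let $\theta^\mu$ be the energy solution of
\begin{equation}\label{eq:PDE}
 \partial_t\theta^\mu+u\cdot\nabla\theta^\mu=\mu\Delta\theta^\mu,
 \qquad\theta^\mu_{t=0}=\theta_0 .
\end{equation}
Theorem 1.1 of \cite{DL} states that, if the longitudinal structure function
of the wavelets is nondecreasing, $0<\gamma<\beta/2$ and
$\kappa\le\kappa_\gamma$, then for deterministic $\theta_0$
\begin{equation}\label{eq:DL}
 \sup_{0<\mu\le1}\E\int_0^1\norm{\theta^\mu_t}_{H^\gamma}^2\dd t
 \le C\norm{\theta_0}^2 .
\end{equation}
Our first theorem moves the suprema over $\mu$ and $\theta_0$ inside the
expectation. In particular the datum may depend on the whole velocity field.

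\begin{theorem}\label{thm:as}
There is $\kappa_0=\kappa_0(d,\alpha,\psi,M,\sigma)>0$ with the following
property. For $0<\kappa\le\kappa_0$ there is a random variable $\mathcal K$,
with finite moments of every order, such that almost surely
\begin{equation}\label{eq:as}
 \int_0^1\norm{\delta_z\theta^\mu_t}^2\dd t
 \le\mathcal K\,|z|^{1-\alpha}\log^3(1/|z|)\,\norm{\theta_0}^2
\end{equation}
for all $0<\mu\le1$, all $\theta_0\in L^2(\T^d)$ and all $0<|z|\le1/2$.
Moreover, for every $\gamma<\frac{1-\alpha}2$ and every $p<\infty$,
\begin{equation}\label{eq:as-Sobolev}
 \E\bigg[\sup_{0<\mu\le1}\ \sup_{\norm{\theta_0}\le1}
 \Big(\int_0^1\norm{\theta^\mu_t}_{H^\gamma}^2\dd t\Big)^p\bigg]<\infty .
\end{equation}
\end{theorem}

In expectation there is no logarithm, and the bound is attained.

\begin{theorem}\label{thm:mean}
Let $0<\kappa\le\kappa_0$. There are $c,C>0$, depending only on
$d,\alpha,\psi,M,\sigma,\kappa$, such that for every deterministic
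$\theta_0\in L^2(\T^d)$ and every $0<\mu\le1$
\begin{align}
 \E\int_0^\infty\norm{\delta_z\theta^\mu_t}^2\dd t
 &\le C\min\big(|z|^{1-\alpha},|z|^2/\mu\big)\norm{\theta_0-\bar\theta_0}^2
 &&(|z|\le1),\label{eq:upper}\\
 \E\int_0^1\fint_{B_r}\norm{\delta_z\theta^\mu_t}^2\dd z\dd t
 &\ge c\min\big(r^{1-\alpha},r^2/\mu\big)\norm{\theta_0-\bar\theta_0}^2
 &&(0<r\le r_0).\label{eq:lower}
\end{align}
The radius $r_0>0$ depends on $\theta_0$ but not on $\mu$.
\end{theorem}

For $0<\gamma<1$ the quantity $\norm{f-\bar f}_{H^\gamma}^2$ is comparable to
$\int_0^1r^{-1-2\gamma}\fint_{B_r}\norm{\delta_zf}^2\dd z\dd r$. Hence, for
every nonconstant datum,
\[
 \E\int_0^1\norm{\theta^\mu_t}_{H^{(1-\alpha)/2}}^2\dd t\asymp\log(1/\mu)
 \qquad\text{as }\mu\to0,
\]
and the range of $\gamma$ in \eqref{eq:DL} and \eqref{eq:as-Sobolev} is
optimal. Some loss in \eqref{eq:as} is also unavoidable in general.

\begin{proposition}\label{prop:loss}
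Let $0<\kappa\le\kappa_0$ and suppose that every coefficient vanishes with
probability at least $p_0>0$. Then almost surely \eqref{eq:as} fails, for
every finite $\mathcal K$, once the logarithm is deleted.
\end{proposition}

We do not claim that the power $3$ in \eqref{eq:as} is the best one, and we do
not treat large Kubo numbers.

\section{Plan of the paper}

Following \cite{FM}, the proof in \cite{DL} expands a quadratic energy to
third order over the renewal times. We instead condition the scalar on the
coarse levels and study the resulting martingale. Two definitions are needed.

\begin{definition}[Energy at level $m$]
For $m\in\N$ and $f\in L^2(\T^d)$ put
\[
 \cE_m(f)=\sum_{k\in\mathbb Z^d}\min(1,\ell_m^2|k|^2)\,|\widehat f(k)|^2 .
\]
\end{definition}

We have $\cE_0(f)=\norm{f-\bar f}^2$. For $n\le m$, Parseval's identity gives
\begin{gather}
 \cE_m\le\cE_n\le4^{m-n}\cE_m,\qquad
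 \cE_m(f)\le\ell_m^2\norm{\nabla f}^2,\label{eq:E-compare}\\
 \norm{\delta_zf}^2\le C(1+|z|/\ell_m)^2\cE_m(f),\qquad
 \cE_m(f)\le C\fint_{B_{\ell_m}}\norm{\delta_zf}^2\dd z.\label{eq:E-incr}
\end{gather}

The ratio $\mu\tau_j/\ell_j^2$ is multiplied by $2$ or $4$ when $j$ increases
by one. Let $J=J(\mu)$ be the largest level with
\begin{equation}\label{eq:J}
 \mu\tau_J\le\kappa^2\ell_J^2 ,
\end{equation}
and put $J=-1$ if there is none. Let $U_{s,t}=U^\mu_{s,t}$ be the solution
operator of \eqref{eq:PDE} from time $s$ to time $t$.

\begin{definition}[Averaged solution operators]
For $m\le J$ let $\cG_m$ be generated by the coefficients of the levels $<m$
and by the shifts of \emph{all} levels. Let $\cG_{J+1}$ be generated by all the
data. Put
\[
 S^m_{s,t}=\E[U_{s,t}\mid\cG_m],
\]
so that $S^{J+1}=U$. For $I=[s,t)$ we also write $U_I$ and $S^m_I$. We denote
by $\E_m$ the integral over the data of the levels $\ge m$, the other data
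being frozen. The \emph{loss} on an $m$-interval $I$ is the quadratic form
\[
 Q^m_I(f)=\norm f^2-\E_m\norm{S^m_If}^2 .
\]
\end{definition}

The operators $S^m_{s,t}$ preserve the mean and are contractions of $L^1$ and
$L^2$. No generation of level $\ge m$ is alive on both sides of a point of
$\tau_m\N$. Therefore
\begin{equation}\label{eq:semigroup}
 S^m_{s,t}=S^m_{r,t}S^m_{s,r}\qquad(s\le r\le t,\ r\in\tau_m\N).
\end{equation}
All estimates involving $\E_m$ will hold for every value of the frozen data.
They can thus be applied to a random $f$, provided $f$ does not depend on the
generations of level $\ge m$ born in the time interval under consideration.

The basic estimate says that the levels $\ge m$ act on the averaged scalar as
a diffusivity of order $\ell_m^2/\tau_m\asymp\ell_m^{1+\alpha}$.

\begin{proposition}[Eddy diffusivity]\label{prop:eddy}
Let $\kappa\le\kappa_0$. There are $c,C>0$, independent of $\mu$, such that
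for every $m\le J$, every $m$-interval $I$ and every $f\in L^2$,
\[
 c\,\cE_m(f)\le Q^m_I(f)\le C\cE_m(f).
\]
\end{proposition}

After the preliminaries of Section~\ref{sec:det}, we show in
Section~\ref{sec:one} that one generation produces variance from the low
frequencies of $f$. This is upgraded to Proposition~\ref{prop:eddy} in
Section~\ref{sec:eddy}. The scale by scale use of eddy diffusivities is in the
spirit of \cite{AV}, and the reading of a loss of energy as a variance is that
of \cite{DE}.

Section~\ref{sec:fluct} treats the increments $S^{m+1}\theta_0-S^m\theta_0$.
Each of them is a sum of nearly independent sources of diameter about
$\ell_m$. Nash's argument \cite{Nash}, used for Kraichnan's model in
\cite{RowanD}, shows that such a source spreads out in a time of about
$\tau_m$. Summing over $m$ gives \eqref{eq:upper}. Conditioning on the shifts
is what makes the sources local, since a shift acts on the whole torus.

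Two further steps lead to Theorem~\ref{thm:as}. In Section~\ref{sec:stab} we
show that doubling $\mu$ changes the solution by only a power of $\mu$. In
Section~\ref{sec:all} a matrix concentration inequality turns conditional
estimates for one datum into a bound for all data. The proofs are completed in
Section~\ref{sec:completion}.

\section{Deterministic estimates}\label{sec:det}

Until the end of Section~\ref{sec:one}, constants depend only on
$d,\alpha,\psi,M,\sigma$, and not on $\kappa$. The first lemma is
\cite[Lemma 3.1]{DL}, where it is taken from \cite{FM}.

\begin{lemma}\label{lem:regularity}
There is $\kappa_*>0$ such that, for $\kappa\le\kappa_*$ and all values of the
data, wavelets of one generation with different centers have disjoint
supports, and
\[
 \norm{D^qu_j}_\infty\le CA_j\ell_j^{-q}\quad(0\le q\le3),\qquad
 \tau_j\norm{Du_{<j}}_\infty\le C\kappa\le\log2 .
\]
\end{lemma}
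\begin{proof}
The first bound at the levels $<j$ gives the second at level $j$. The centers
of level $j$ then stay $\ell_j/2$ apart, so the supports are disjoint. This
gives the first bound at level $j$, with a constant depending only on
$d,\psi,M$.
\end{proof}

From now on $\kappa\le\kappa_*$. Energy solutions satisfy
\begin{equation}\label{eq:energy}
 \norm{U_{s,t}f}^2+2\mu\int_s^t\norm{\nabla U_{s,r}f}^2\dd r=\norm f^2,
\end{equation}
and so do solutions of the adjoint equation. Let $U'$ be the solution operator
for another bounded divergence-free drift $u'$ and diffusivity $\mu'$. With
$\theta_r=U_{s,r}f$ and $\phi_r=(U'_{r,t})^*\phi$, differentiation of
$\langle\theta_r,\phi_r\rangle$ gives
\begin{equation}\label{eq:duality}
 \langle(U_{s,t}-U'_{s,t})f,\phi\rangle
 =\int_s^t\big\langle(\mu'-\mu)\nabla\theta_r+(u-u')\theta_r,
 \nabla\phi_r\big\rangle\dd r .
\end{equation}
Taking $u'=u$ and using \eqref{eq:energy}, we get
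\begin{equation}\label{eq:Lip}
 \norm{U^\mu_{s,t}-U^{\mu'}_{s,t}}_{L^2\to L^2}\le\mu'/\mu-1
 \qquad(\mu\le\mu').
\end{equation}
Taking $\mu'=\mu$, we see that the solution operators for the truncated fields
$\sum_{j\le N}u_j$ converge to $U_{s,t}$ in operator norm as $N\to\infty$,
uniformly in the data and locally uniformly in time. This also shows that
$U_{s,t}$ is measurable.

In Sections~\ref{sec:det}--\ref{sec:stab} we replace $u$ by such a truncation,
with $N>J$. No constant will depend on $N$. Hence the estimates for $U$ and
$S^m$ obtained there hold for the full field too, by this convergence and
Fatou's lemma.

Let $w$ be $\sqrt{2\mu}$ times a Brownian motion independent of the data. The
equation
\[
 X_{s,t}(x)=x+\int_s^tu(X_{s,r}(x),r)\dd r+w(t)-w(s)
\]
defines measure-preserving diffeomorphisms, and $U_{s,t}f$ is the average of
$f\circ X_{s,t}^{-1}$ over $w$. Expectations will always include the average
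over $w$, unless we say that $w$ is fixed.

\begin{lemma}\label{lem:displacement}
If $Y,Y':\T^d\to\T^d$ preserve measure and $|Y-Y'|\le R\ell_m$ with $R\ge1$,
then $\norm{f\circ Y-f\circ Y'}^2\le CR^2\cE_m(f)$.
\end{lemma}
\begin{proof}
If $|y-y'|\le r$, averaging over intermediate points in $B_r(y)$ gives
\[
 |f(y)-f(y')|^2\le C\fint_{B_{2r}}\big(|\delta_zf(y)|^2+|\delta_zf(y')|^2\big)\dd z .
\]
Take $y=Y(x)$, $y'=Y'(x)$, $r=R\ell_m$, integrate in $x$ and use
\eqref{eq:E-incr}.
\end{proof}

\begin{lemma}[One lifetime]\label{lem:step}
Let $m\le J$ and let $[s,t]$ lie in the closure of an $m$-interval. Let
$X=X_{s,t}$, let $\Psi$ be the flow of $u_{<m}$ from $s$ to $t$, and put
$R=1+\ell_m^{-1}\sup_{s\le r\le t}|w(r)-w(s)|$. There is $C_0\ge1$ such that
the following hold.
\begin{enumerate}
\item[(a)] $|X^{\pm1}-\Psi^{\pm1}|\le CR\ell_m$ and
$\norm{f\circ X^{-1}-f\circ\Psi^{-1}}^2\le CR^2\cE_m(f)$.
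\item[(b)] $\cE_m(Sf)\le C_0\cE_m(f)$ if $S$ is $U_{s,t}$ or any conditional
expectation of it.
\item[(c)] If $S=S^a_{s,t}$ with $m\le a\le J+1$, and
$\mathcal L=\norm f^2-\E_m\norm{Sf}^2$, then
\[
 \mathcal L\le C\cE_m(f),\qquad
 \cE_m(f)\le C_0\big(\E_m\cE_m(Sf)+\mathcal L\big).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The maps $\Psi^{\pm1}$ are $2$-Lipschitz and
$\tau_m\norm{u-u_{<m}}_\infty\le C\ell_m$. So (a) follows from Gronwall's
inequality and Lemma~\ref{lem:displacement}. For $|z|\le\ell_m$ the maps
$X^{\pm1}(\cdot+z)$ and $X^{\pm1}$ differ by at most $CR\ell_m$. By
Lemma~\ref{lem:displacement} and \eqref{eq:E-incr},
\begin{equation}\label{eq:transport}
 \cE_m(f\circ X^{\pm1})\le CR^2\cE_m(f).
\end{equation}
By \eqref{eq:J}, each moment of $R$ is bounded by a constant. Thus (b) follows
from \eqref{eq:transport} and Jensen's inequality.

In (c), $Sf$ is the conditional expectation of $f\circ X^{-1}$ given $\cG_a$.
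Hence
\[
 \mathcal L=\E_m\norm{f\circ X^{-1}-Sf}^2
 \le\E_m\norm{f\circ X^{-1}-f\circ\Psi^{-1}}^2\le C\cE_m(f).
\]
The event $\{R\le C\}$ has probability at least $1/2$ for a suitable $C$. On
it, \eqref{eq:transport} gives
\[
 \cE_m(f)\le C\cE_m(f\circ X^{-1})\le C\cE_m(Sf)+C\norm{f\circ X^{-1}-Sf}^2 ,
\]
and we take expectations.
\end{proof}

Apply (c) with $S=U_{s,t}$ and $s=\min I$, average over $t\in I$, and use
\eqref{eq:E-compare} and \eqref{eq:energy}. For every $m$-interval $I$ with
$m\le J$ this gives
\begin{equation}\label{eq:molecular}
 \cE_m(f)\le C\Big(1+\frac{\ell_m^2}{\mu\tau_m}\Big)
 \big(\norm f^2-\E_m\norm{U_If}^2\big).
\end{equation}

\begin{lemma}[Locality]\label{lem:local}
Let $I$ be an $m$-interval. Freeze all shifts and the coefficients of the
levels $<m$. Let $\gamma$ be an integral curve of $u_{<m}$ on $I$, and let
$r\ge\ell_m$. On the tube $\{(x,t):t\in I,\ |x-\gamma(t)|\le r\}$, the field
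$u$ depends only on the coefficients of those wavelets whose center is born at
a time $s\in I$ within distance $Cr$ of $\gamma(s)$.
\end{lemma}
\begin{proof}
Let $u,\tilde u$ be built from coefficients which agree on these wavelets. For
$a\ge m$ and $|y-\gamma(t)|\ge\ell_m$, Lemma~\ref{lem:regularity} gives
$|u_{<a}(y,t)-\dot\gamma(t)|<C_1\lambda_m|y-\gamma(t)|$, and the same holds for
$\tilde u$. Let $\Omega_a(t)$ be the closed ball about $\gamma(t)$ of radius
\[
 (r+\ell_a)\exp\big(C_1\lambda_m(\sup I-t)\big)\le Cr .
\]
An integral curve of $u_{<a}$ or $\tilde u_{<a}$ which lies in $\Omega_a$ at
some time lies in $\Omega_a$ at all earlier times of $I$.

We show by induction on $a\ge m$ that $u_{<a}=\tilde u_{<a}$ on $\Omega_a(t)$
for all $t\in I$. This is clear for $a=m$. Suppose that a wavelet of level $a$,
in either field, meets $\Omega_{a+1}(t)$. Its center lies in $\Omega_a(t)$,
because the radii differ by at least $\ell_a/2$. So the center has been in
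$\Omega_a$ since its birth. By the induction hypothesis it has followed the
same path in both fields, and by assumption it has the same coefficients.
Hence $u_a=\tilde u_a$ on $\Omega_{a+1}(t)$. All the balls contain the tube,
which proves the lemma.
\end{proof}

\section{The variance produced by one generation}\label{sec:one}

The form $\cE_a-\cE_{a+1}$ sees only the frequencies $|k|<2^{a+1}$. We bound
it by the variance due to the coefficients of level $a$, up to a small
multiple of $\cE_a$. Fix an even smooth function $\rho\ge0$ with integral one
and support in $B_{1/16}$, and write $\rho_r=r^{-d}\rho(\cdot/r)$.

\begin{lemma}\label{lem:one}
For $a\le J$, every $a$-interval $I$ and every $f\in L^2$,
\[
 \cE_a(f)-\cE_{a+1}(f)\le C\kappa^2\cE_a(f)
 +C\kappa^{-2}\,\E_a\norm{(S^{a+1}_I-S^a_I)f}^2 .
\]
\end{lemma}
\begin{proof}
Freeze the levels $<a$ and write $\E$ for $\E_a$. Lift everything to $\R^d$,
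and rescale so that $\ell_a=1$ and $I=[0,1)$, with $w(0)=0$. Then
$\norm{Du_{<a}}_\infty+\norm{u-u_{<a}}_\infty\le C\kappa$. By \eqref{eq:J},
$w_*=\sup_I|w|$ satisfies $\E w_*^q\le C_q\kappa^q$. At its birth the field of
level $a$ equals $\kappa'V$, where $\kappa/2<\kappa'\le\kappa$ and
\[
 V(x)=\sum_{i,\nu}\eta_i^\nu W^\nu(x-i-\xi).
\]
The field $V$ is divergence-free and bounded in $C^3$, and
$\E[V\mid\cG_a]=0$. Averaging also over $\xi$ and using that $\psi$ is radial,
\begin{equation}\label{eq:cov}
 \E\,V(x)\otimes V(x)=\sigma^2\sum_\nu\int W^\nu\otimes W^\nu=c_1\Id,
 \qquad c_1=\sigma^2\,\frac{d-1}d\int|\nabla\psi|^2>0 .
\end{equation}
Let $X_t=X_{0,t}$, let $\Psi_t$ be the flow of $u_{<a}$, and put
$Z=\Psi_1^{-1}\circ X_1$. For $x_0\in\R^d$ and $1\le l\le d$ define
\[
 \zeta(x)=\rho(x-x_0)V_l(x),\qquad H_{x_0}(x)=\E\,\zeta(Z(x)).
\]
Since $Z$ preserves measure and $\E\zeta=0$, we have $\int_{\R^d}H_{x_0}=0$.

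\emph{Step 1.} The function $\zeta\circ\Psi_1^{-1}$ is $\cG_{a+1}$-measurable
and centered given $\cG_a$. With $g=(S^{a+1}_I-S^a_I)f$ we therefore have
\[
 \int fH_{x_0}=\E\int(U_If)\,\zeta\circ\Psi_1^{-1}
 =\E\int(g\circ\Psi_1)\,\zeta .
\]
As $|\zeta|\le C\rho(\cdot-x_0)$, the $L^2$ norm in $x_0$ of this expression,
over one period, is at most $C(\E\norm g^2)^{1/2}$.

\emph{Step 2.} We claim that
\begin{equation}\label{eq:H}
 |H_{x_0}(x)-\kappa'c_1\partial_l\rho(x-x_0)|
 \le C\kappa^2(1+|x-x_0|)^{-d-2}.
\end{equation}
Gronwall's inequality gives $|X_t-\Psi_t|+|Z-\mathrm{id}|\le C(\kappa+w_*)$.
For $|x-x_0|\ge2$, \eqref{eq:H} follows from this and Markov's inequality. It
remains to bound the left side by $C\kappa^2$. Since $|Du_{<a}|$ and
$|D\Psi_t^{\pm1}-\Id|$ are at most $C\kappa$,
\begin{equation}\label{eq:Z}
 Z(x)-x=w(1)+\sum_{b\ge a}\int_0^1u_b(X_t(x),t)\dd t+O(\kappa^2+\kappa w_*).
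\end{equation}
A center $p$ of level $a$ moves with $\Psi_t$, and
$\Psi_t(x)-\Psi_t(p)=x-p+O(\kappa|x-p|)$. Hence
\[
 u_a(X_t(x),t)=\kappa'V(x)+O(\kappa^2+\kappa w_*).
\]

Now consider a generation of level $b>a$, born at time $s$. During its life,
let $\tilde X_t$ be the path which starts from $X_s(x)$ and has drift $u_{<b}$
and noise $w$. In the original units $|X_t-\tilde X_t|\le C\tau_bA_b$. So
replacing $X_t$ by $\tilde X_t$ changes $u_b$ by at most $C\kappa A_b$. After
rescaling, the total change in \eqref{eq:Z}, over all these generations, is at
most $C\kappa^2\sum_{b>a}2^{-\alpha(b-a)}\le C\kappa^2$. The path $\tilde X$,
the centers of the generation and the function $\zeta$ do not depend on the
coefficients of the generation. These are centered, so
\[
 \E\big[\nabla\zeta(x)\cdot u_b(\tilde X_t,t)\big]=0 .
\]
Also $\E\zeta(x)=0$ and $\E[\nabla\zeta(x)\cdot w(1)]=0$. Taylor's formula for
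$\zeta$ and \eqref{eq:cov} now give
\[
 H_{x_0}(x)=\kappa'\,\E[V\cdot\nabla\zeta](x)+O(\kappa^2)
 =\kappa'\diver\E[\zeta V](x)+O(\kappa^2)
 =\kappa'c_1\partial_l\rho(x-x_0)+O(\kappa^2).
\]

\emph{Step 3.} The difference estimated in \eqref{eq:H} has zero integral. In
its pairing with $f$ we may thus replace $f$ by $f-f(x_0)$. By Minkowski's
inequality and \eqref{eq:E-incr}, the $L^2$ norm in $x_0$ of this pairing is at
most
\[
 C\kappa^2\int_{\R^d}\norm{\delta_zf}(1+|z|)^{-d-2}\dd z
 \le C\kappa^2\cE_a(f)^{1/2}.
\]
Together with Step 1 this gives, in the original units,
\[
 \ell_a^2\norm{\nabla(\rho_{\ell_a}*f)}^2
 \le C\kappa^{-2}\E\norm g^2+C\kappa^2\cE_a(f).
\]
Finally $\widehat\rho\ge1/2$ on $B_2$, so the left side is at least a constant
times $\cE_a(f)-\cE_{a+1}(f)$.
\end{proof}

We can now choose the threshold. With $C_0$ from Lemma~\ref{lem:step}, fix an
integer $K$ and a number $\varepsilon$ such that
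\begin{equation}\label{eq:K}
 2^{\beta K}\ge8C_0,\qquad\varepsilon=4^{-K-1}/C_0 .
\end{equation}
Take $\kappa_0\le\kappa_*$ so small that $C\kappa_0^2\le\varepsilon$ in
Lemma~\ref{lem:one}, and that
\begin{equation}\label{eq:time}
 \kappa_0\Big(1+2\sum_{m\ge0}2^{-\beta m/2}\Big)\le1 .
\end{equation}
For the rest of the paper $\kappa\le\kappa_0$ is fixed, and constants other
than $C_0,K,\varepsilon$ may depend on it. Lemma~\ref{lem:one} becomes
\begin{equation}\label{eq:one}
 \cE_a(f)-\cE_{a+1}(f)\le\varepsilon\cE_a(f)
 +C\,\E_a\norm{(S^{a+1}_I-S^a_I)f}^2 .
\end{equation}

\section{The eddy diffusivity}\label{sec:eddy}

\begin{proof}[Proof of Proposition~\ref{prop:eddy}]
The upper bound is in Lemma~\ref{lem:step}(c). Let $\Gamma_m\in[0,\infty]$ be
the least constant such that $\cE_m(f)\le\Gamma_mQ^m_I(f)$ for all $f$, all
$m$-intervals $I$ and all values of the frozen data. By \eqref{eq:molecular},
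Jensen's inequality and the maximality of $J$, we have $\Gamma_m\le C$ for
$J-K<m\le J$. It is therefore enough to prove
\begin{equation}\label{eq:recursion}
 \Gamma_m\le C+\tfrac12\Gamma_n,\qquad n=m+K\le J .
\end{equation}

Comparing Fourier multipliers, separately for $|k|\le2^n$ and $|k|>2^n$, gives
\[
 \cE_m\le\tfrac43\,4^K(\cE_n-\cE_{n+1})+\cE_n .
\]
For an $n$-interval $I'$, the expectation in \eqref{eq:one} with $a=n$ equals
$\E_n\norm{S^{n+1}_{I'}f}^2-\E_n\norm{S^n_{I'}f}^2$, which is at most
$Q^n_{I'}(f)$. So \eqref{eq:one} and \eqref{eq:K} yield
\begin{equation}\label{eq:coarse}
 \cE_m(f)\le2\cE_n(f)+CQ^n_{I'}(f)\le(2\Gamma_n+C)\,Q^n_{I'}(f).
\end{equation}

Split the $m$-interval $I$ into consecutive $n$-intervals $I_1,\dots,I_p$.
Their number satisfies $p\ge2^{\beta K-1}\ge4C_0$. Put $f_1=f$ and
$f_{i+1}=S^n_{I_i}f_i$. By \eqref{eq:semigroup} and Jensen's inequality,
\[
 \sum_{i=1}^p\E_mQ^n_{I_i}(f_i)=\norm f^2-\E_m\norm{S^n_If}^2\le Q^m_I(f).
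\]
In particular $\norm f^2-\E_m\norm{f_i}^2\le Q^m_I(f)$ for each $i$. Hence
Lemma~\ref{lem:step}(c) and \eqref{eq:coarse} give
\[
 \cE_m(f)\le C_0\,\E_m\cE_m(f_i)+C_0Q^m_I(f)
 \le C_0(2\Gamma_n+C)\,\E_mQ^n_{I_i}(f_i)+C_0Q^m_I(f).
\]
Averaging over $i$ proves \eqref{eq:recursion}.
\end{proof}

\section{The fluctuations}\label{sec:fluct}

We first follow a localized datum under the averaged evolution.

\begin{lemma}\label{lem:Nash}
Let $n\le m\le J$ and $s\in\tau_m\N$. If $f$ vanishes outside a set of measure
$v\ell_m^d$, with $v\ge1$, then
\[
 \sum_{i\ge0}\E_m\cE_n\big(S^m_{s,s+i\tau_m}f\big)\le Cv(1+m-n)\norm f^2 .
\]
\end{lemma}
\begin{proof}
Assume $\norm f=1$. Put $f_i=S^m_{s,s+i\tau_m}f$ and
$y_i=\E_m\norm{f_i-\bar f}^2\le1$. By Proposition~\ref{prop:eddy},
\begin{equation}\label{eq:decay}
 y_i-y_{i+1}\ge c\,\E_m\cE_m(f_i).
\end{equation}
We have $|\widehat{f_i}(k)|^2\le\norm f_{L^1}^2\le v\ell_m^d$. For $0<t\le1$
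there are at most $Ct^{d/2}\ell_m^{-d}\le Ct\ell_m^{-d}$ frequencies with
$0<\ell_m^2|k|^2\le t$. Hence
\[
 y_i\le Cvt+t^{-1}\E_m\cE_m(f_i).
\]
Taking $t=y_i/(2Cv)$ and using \eqref{eq:decay}, we get
$y_i-y_{i+1}\ge cy_i^2/v$. It follows that $y_i\le Cv/(i+1)$.

Let $i_0=4^{m-n}$. The terms with $i<i_0$ contribute at most
$\sum_{i<i_0}y_i\le Cv(1+m-n)$. By \eqref{eq:E-compare} and \eqref{eq:decay},
the others contribute at most $C4^{m-n}y_{i_0}\le Cv$.
\end{proof}

\begin{proposition}\label{prop:fluct}
Let $n\le m\le J$, $s\in\tau_m\N$ and $f\in L^2$. Put
$\theta^{(a)}_t=S^a_{s,t}f$ and $t_k=s+k\tau_m$. Then, for every $k_0\ge1$,
\begin{align}
 \sum_{k\le k_0}\E_m\cE_n\big(\theta^{(m+1)}_{t_k}-\theta^{(m)}_{t_k}\big)
 &\le C(1+m-n)\Big(\norm f^2-\E_m\norm{\theta^{(m+1)}_{t_{k_0}}}^2\Big),
 \label{eq:fluct-grid}\\
 \int_s^\infty\E_m\cE_n\big(\theta^{(m+1)}_t-\theta^{(m)}_t\big)\dd t
 &\le C(1+m-n)\,\tau_m\norm f^2 .\label{eq:fluct}
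\end{align}
\end{proposition}
\begin{proof}
Write $I_k=[t_k,t_{k+1})$ and $h_k=\theta^{(m+1)}_{t_k}$. We have
\begin{equation}\label{eq:h}
 \E_m\cE_m(h_k)\le C\,\E_m\big(\norm{h_k}^2-\norm{h_{k+1}}^2\big).
\end{equation}
For $m=J$ this is \eqref{eq:molecular}. For $m<J$ it follows from
$\cE_m\le4\cE_{m+1}$ and Proposition~\ref{prop:eddy} on the first
$(m+1)$-interval in $I_k$.

Put $g_i=(S^{m+1}_{I_i}-S^m_{I_i})h_i$. By \eqref{eq:semigroup},
\[
 \theta^{(m+1)}_{t_k}-\theta^{(m)}_{t_k}=\sum_{i<k}S^m_{t_{i+1},t_k}g_i .
\]
Given $\cG_m$, the operators $S^m$ are fixed and the $g_i$ are martingale
differences. So the summands are orthogonal for $\E_m\cE_n$. In view of
\eqref{eq:h}, the bound \eqref{eq:fluct-grid} will follow from
\begin{equation}\label{eq:source}
 \E_m\mathfrak q(g_i)\le C(1+m-n)\,\E_m\cE_m(h_i),\qquad
 \mathfrak q(g):=\sum_{k>i}\cE_n\big(S^m_{t_{i+1},t_k}g\big).
\end{equation}

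Let $X,\Psi,R$ be as in Lemma~\ref{lem:step} for the interval $I_i$. Let $\E'$
be the integral over the coefficients of the levels $\ge m$ born in $I_i$, with
$w$ and all other data fixed. Set
\[
 G=h_i\circ X^{-1}-\E'[h_i\circ X^{-1}].
\]
Then $g_i=\E[G\mid\cG_{m+1}]$. Since $\mathfrak q$ is a nonnegative
$\cG_m$-measurable quadratic form, $\E_m\mathfrak q(g_i)\le\E_m\mathfrak q(G)$.
By Lemma~\ref{lem:step}(a),
\begin{equation}\label{eq:G}
 \E'\norm G^2\le\E'\norm{h_i\circ X^{-1}-h_i\circ\Psi^{-1}}^2
 \le CR^2\cE_m(h_i).
\end{equation}

Whatever the coefficients, the noisy path ending at $y$ stays within
$CR\ell_m$ of the integral curve of $u_{<m}$ ending at $y$. The flow of
$u_{<m}$ changes distances by a factor at most $2$. So Lemma~\ref{lem:local}
shows that $G(y)$ and $G(y')$ depend on disjoint sets of the coefficients
integrated by $\E'$ when $|y-y'|\ge C'R\ell_m$. Partition $\T^d$ into equal
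dyadic cubes $D$ of side between $C'R\ell_m$ and $2C'R\ell_m$, using a single
cube if $C'R\ell_m>1/2$. Under $\E'$ the pieces $G\mathbf 1_D$ are centered,
and pieces in nonadjacent cubes are independent. Therefore
\[
 \E'\mathfrak q(G)\le3^d\sum_D\E'\mathfrak q(G\mathbf 1_D).
\]
The pieces do not depend on the generations of level $\ge m$ born after $I_i$.
We can thus apply Lemma~\ref{lem:Nash} to each of them, with $v=CR^d$. By
\eqref{eq:G} and the independence of $R$ and $h_i$,
\[
 \E_m\mathfrak q(G)\le C(1+m-n)\,\E_m\big[R^d\norm G^2\big]
 \le C(1+m-n)\,\E_m\cE_m(h_i).
\]
This proves \eqref{eq:source}, and hence \eqref{eq:fluct-grid}.

For $t\in I_k$ write
\[
 \theta^{(m+1)}_t-\theta^{(m)}_t=(S^{m+1}_{t_k,t}-S^m_{t_k,t})h_k
 +S^m_{t_k,t}\big(h_k-\theta^{(m)}_{t_k}\big).
\]
By Lemma~\ref{lem:step}(a), the first term has squared $L^2$ norm at most
$C\cE_m(h_k)$. By Lemma~\ref{lem:step}(b) at level $n$, the energy $\cE_n$ of
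the second is at most $C_0\cE_n(h_k-\theta^{(m)}_{t_k})$. Now \eqref{eq:fluct}
follows from \eqref{eq:h} and \eqref{eq:fluct-grid}.
\end{proof}

\begin{corollary}\label{cor:critical}
For every $n\in\N$, $s\in\tau_n\N$ and $f\in L^2$,
\begin{equation}\label{eq:critical}
 \E_n\int_s^\infty\cE_n(U_{s,t}f)\dd t\le C\tau_n\norm f^2 .
\end{equation}
If $n>J$, this holds for every realization, without the expectation. If
$n\le J$, then also
\begin{equation}\label{eq:close}
 \E\int_s^\infty\norm{U_{s,t}f-S^n_{s,t}f}^2\dd t\le C(1+n)\tau_n\norm f^2 .
\end{equation}
\end{corollary}
\begin{proof}
For $n>J$ use \eqref{eq:E-compare}, \eqref{eq:energy} and
$\ell_n^2/\mu<\kappa^{-2}\tau_n$. Let $n\le J$. The sequence
$\theta^{(m)}_t=S^m_{s,t}f$, $n\le m\le J+1$, is a martingale in $m$. Hence
\[
 \E_n\cE_n(U_{s,t}f)=\E_n\cE_n(\theta^{(n)}_t)
 +\sum_{m=n}^J\E_n\cE_n\big(\theta^{(m+1)}_t-\theta^{(m)}_t\big).
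\]
By Lemma~\ref{lem:step}(b) and Proposition~\ref{prop:eddy}, the time integral
of the first term is at most $C\tau_n$ times a telescoping sum of losses, and
thus at most $C\tau_n\norm f^2$. For the other terms use \eqref{eq:fluct} and
$\sum_{m\ge n}(1+m-n)\tau_m\le C\tau_n$.

The martingale increments have zero spatial mean, so their squared $L^2$ norm
is $\cE_0$. Summing \eqref{eq:fluct} for the energy $\cE_0$ over $m\ge n$ gives
\eqref{eq:close}.
\end{proof}

\section{Dependence on the diffusivity}\label{sec:stab}

\begin{proposition}\label{prop:stab}
There is $\delta>0$ such that, for $\mu\le\mu'\le\min(2\mu,1)$, $0\le s\le1$
and $f\in H^1$,
\[
 \E\int_s^1\norm{(U^\mu_{s,t}-U^{\mu'}_{s,t})f}^2\dd t
 \le C\mu^\delta\norm f_{H^1}^2 .
\]
\end{proposition}

In \eqref{eq:duality} the function $\theta_r$ depends on the past and $\phi_r$
on the future. In expectation we may therefore average $\theta_r$ over the
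generations which have died by time $r$. We first show that this average
dissipates very little.

Fix $m\le J$, $s\in\tau_m\N$ and $f\in H^1$. For $t\ge s$, let $\mathcal A_t$
be generated by $\cG_m$ and by the coefficients of all generations which die
after time $t$. These $\sigma$-algebras decrease with $t$. Put
\[
 f_t=\E[U_{s,t}f\mid\mathcal A_t].
\]
Let $m\le a\le J$ and let $I=[t,t')\subset[s,\infty)$ be an $a$-interval. Three
facts follow from the definition.
\begin{enumerate}
\item[(i)] The function $f_t$ is $\cG_a$-measurable and depends only on
generations born before $t$.
\item[(ii)] $f_{t'}=\E[U_If_t\mid\mathcal A_{t'}]$, because $U_I$ is
$\mathcal A_t$-measurable. In particular
$\E\cE_a(f_{t'})\le C_0\,\E\cE_a(f_t)$, by Lemma~\ref{lem:step}(b).
\item[(iii)] If $a=m$ or $t'\notin\tau_{a-1}\N$, then $f_{t'}=S^a_If_t$.
Indeed, the generations of level $\ge m$ which die in $(t,t']$ are then exactly
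those of level $\ge a$ born in $I$.
\end{enumerate}
Summing over all these $a$-intervals $I=[t,t')$, define
\[
 \Sigma_a=\sum_I\E\,Q^a_I(f_t),\qquad\Theta_a=\sum_I\E\,\cE_a(f_t).
\]
By (i) and Proposition~\ref{prop:eddy}, $c\Theta_a\le\Sigma_a\le C\Theta_a$.

\begin{lemma}\label{lem:coherent}
There is $\delta_0>0$ such that
$\Sigma_J\le C2^{-\delta_0(J-m)}\norm f_{H^1}^2$.
\end{lemma}
\begin{proof}
By (iii) the sum $\Sigma_m$ telescopes, so $\Sigma_m\le\norm f^2$. Let $a<J$.
An $a$-interval $I=[t,t')$ consists of one or two $(a+1)$-intervals. By (iii),
their contributions to $\Sigma_{a+1}$ add up to
$\E(\norm{f_t}^2-\norm{S^{a+1}_If_t}^2)$. Hence
\begin{equation}\label{eq:Sigma}
 \Sigma_a-\Sigma_{a+1}=\sum_I\E\norm{(S^{a+1}_I-S^a_I)f_t}^2\ge0 .
\end{equation}
Let $O_a$ be the part of $\Theta_{a+1}$ coming from the times $t\in\tau_a\N$.
By \eqref{eq:one} and \eqref{eq:Sigma},
\[
 O_a\ge(1-\varepsilon)\Theta_a-C(\Sigma_a-\Sigma_{a+1}).
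\]
If $\tau_{a+1}=\tau_a$, then $\Theta_{a+1}=O_a$. If $\tau_{a+1}=\tau_a/2$, each
time $t>s$ in $\tau_a\N$ is preceded by the time
$t-\tau_{a+1}\notin\tau_a\N$. So (ii) gives
$O_a\le C_0(\Theta_{a+1}-O_a)+\cE_{a+1}(f)$, and therefore
\[
 \Theta_{a+1}\ge(1+1/C_0)O_a-\cE_a(f).
\]
By \eqref{eq:K}, the second case occurs at least once among any $K$
consecutive levels, and $(1+1/C_0)(1-\varepsilon)^K\ge1+1/(2C_0)$. Thus, for
$L=lK$ and $m\le a\le J-L$,
\[
 \Theta_{a+L}\ge\Big(1+\frac1{2C_0}\Big)^l\Theta_a
 -C_l(\Sigma_a-\Sigma_{a+L})-C_l\cE_a(f).
\]
On the other hand $\Theta_{a+L}\le C\Sigma_{a+L}\le C\Sigma_a\le C'\Theta_a$,
with $C'$ independent of $l$. Fix $l$ so that $(1+1/(2C_0))^l\ge C'+1$. We
obtain
\[
 \Sigma_a\le C\Theta_a\le C''(\Sigma_a-\Sigma_{a+L})+C''\cE_a(f),
\]
that is, $\Sigma_{a+L}\le(1-1/C'')\Sigma_a+\cE_a(f)$. Since
$\cE_a(f)\le4^{-a}\norm f_{H^1}^2$ and $\Sigma_a$ is nonincreasing, iteration
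proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stab}]
We may assume $J=J(\mu)\ge2$, since otherwise $\mu$ is bounded below. Let
$m=\lfloor J/2\rfloor$. Then $m\le J-1\le J(\mu')$, and
$2^{-J}\le C\mu^{1/(1+\alpha)}$. Write $U=U^\mu$ and $U'=U^{\mu'}$.

Suppose first that $s\in\tau_m\N$. Fix $T\ge s$ and put
\[
 \phi=\E[(U_{s,T}-U'_{s,T})f\mid\cG_m],\qquad\phi_r=(U'_{r,T})^*\phi .
\]
If $r$ belongs to the $J$-interval $I=[t,t')$, then $\phi_r$ is
$\mathcal A_t$-measurable and $\E[U_{s,r}f\mid\mathcal A_t]=U_{t,r}f_t$. So
\eqref{eq:duality} gives
\[
 \E\norm\phi^2=(\mu'-\mu)\sum_I\E\int_{I\cap[s,T]}
 \langle\nabla U_{t,r}f_t,\nabla\phi_r\rangle\dd r .
\]
By \eqref{eq:energy} and Jensen's inequality,
\[
 2\mu\sum_I\E\int_I\norm{\nabla U_{t,r}f_t}^2\dd r\le\Sigma_J,\qquad
 2\mu\int_s^T\norm{\nabla\phi_r}^2\dd r\le\norm\phi^2 .
\]
The Cauchy--Schwarz inequality now yields $\E\norm\phi^2\le\Sigma_J$. Combine
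this with \eqref{eq:close} at level $m$, for both $\mu$ and $\mu'$, and with
Lemma~\ref{lem:coherent}. We get
\[
 \E\int_s^{s+1}\norm{(U_{s,T}-U'_{s,T})f}^2\dd T
 \le C\big((1+m)\tau_m+2^{-\delta_0J/2}\big)\norm f_{H^1}^2 ,
\]
which is a bound of the required form.

For general $s$, let $s'$ be the first point of $\tau_m\N$ after $s$. Testing
the equation with $f$ and using \eqref{eq:energy}, we have for $s\le t\le s'$
\[
 \norm{U_{s,t}f-f}^2\le2\langle f-U_{s,t}f,f\rangle
 \le C\tau_m^{1/2}\norm f_{H^1}^2 ,
\]
and likewise for $U'$. Since $U$ and $U'$ are contractions, the result for $s$
follows from the result for $s'$.
\end{proof}

\section{Estimates for all initial data}\label{sec:all}

We now return to the full field. For $n\ge1$ let $P_n$ be the projection on the
frequencies $2^{n-1}\le|k|<2^n$. Then $\norm{P_nf}^2\le4\cE_n(f)$, and $P_n$
has rank at most $C2^{dn}$. Define the random variables
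\[
 \cV_n(\mu)=\sup_{0\le s\le1}\ \sup_{\norm f\le1}
 \int_s^1\norm{P_nU^\mu_{s,t}f}^2\dd t\le1 .
\]
By continuity, these suprema, and the suprema over $\mu$ below, can be taken
over countable sets.

\begin{proposition}\label{prop:all}
For $n\ge1$, $0<\mu\le1$ and $\lambda\ge0$,
\[
 \PP\big(\cV_n(\mu)>C\tau_nn^2(n+\lambda)\big)\le e^{-\lambda}.
\]
\end{proposition}

We use the following consequence of Lieb's concavity theorem \cite{Lieb}, due
to Tropp \cite[Section 2.2]{Tropp}. If $Z_1,\dots,Z_k$ are symmetric
$D\times D$ matrices adapted to a filtration $(\mathcal F_i)$, with
$0\le Z_i\le\Id$, then for $q>0$
\begin{equation}\label{eq:Tropp}
 \E\tr\exp\Big(q\sum_iZ_i-(e^q-1)\sum_i\E[Z_i\mid\mathcal F_{i-1}]\Big)\le D .
\end{equation}
The hypothesis required in \cite{Tropp} is
$\log\E[e^{qZ_i}\mid\mathcal F_{i-1}]\le(e^q-1)\E[Z_i\mid\mathcal F_{i-1}]$,
which holds because $e^{qZ_i}\le\Id+(e^q-1)Z_i$. We remove the dimension as in
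\cite{Minsker}, and we split time dyadically as in the Rademacher--Menshov
theorem.

\begin{proof}
For $n>J$ the bound is deterministic, by Corollary~\ref{cor:critical}. Let
$n\le J$ and freeze the levels $<n$. Let $\mathcal F_t$ be generated by the
generations of level $\ge n$ born before $t$. By \eqref{eq:critical} there is
$\Lambda=C\tau_n\ge\tau_n$ such that
\begin{equation}\label{eq:operator}
 \E_n\int_t^\infty U_{t,r}^*P_nU_{t,r}\dd r\le\Lambda\,\Id\qquad(t\in\tau_n\N).
\end{equation}
Fix $s\in\tau_n\N$, and let $L\le Cn$ be the least integer with
$2^L\tau_n\ge1$. For $0\le l\le L$ let $\mathcal I_l$ be the partition of
$[s,s+2^L\tau_n)$ into intervals of length $2^l\tau_n$. For such an interval
$I$ put
\[
 B_I=\Lambda^{-1}\int_IU_{s,t}^*P_nU_{s,t}\dd t,\qquad
 \bar B_I=\E_n[B_I\mid\mathcal F_{\min I}].
\]
By \eqref{eq:operator}, $0\le\bar B_I\le U_{s,\min I}^*U_{s,\min I}\le\Id$. Set
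\[
 Y_{-1}=\sum_{I\in\mathcal I_0}B_I,\qquad Y_l=\sum_{I\in\mathcal I_l}\bar B_I
 \quad(0\le l\le L).
\]
Then $\norm{Y_L}\le1$, and we want to bound $\norm{Y_{-1}}$.

Fix $l$. For $I\in\mathcal I_l$ put $Z_I=\frac12B_I$ if $l=0$, and
$Z_I=\frac12(\bar B_{I'}+\bar B_{I''})$ if $l\ge1$, where $I',I''$ are the
halves of $I$. Then $Z_I$ is $\mathcal F_{\sup I}$-measurable, $0\le Z_I\le\Id$,
and
\[
 \E_n[Z_I\mid\mathcal F_{\min I}]=\tfrac12\bar B_I,\qquad
 \sum_{I\in\mathcal I_l}Z_I=\tfrac12Y_{l-1}.
\]
Let $q=1/(L+1)$, and let $H$ be the compression of
$\frac12(qY_{l-1}-(e^q-1)Y_l)$ to a finite-dimensional subspace of $L^2$. By
\eqref{eq:Tropp}, $\E_n\tr(e^H-\Id)\le0$. Hence
\[
 \E_n\tr(e^H-\Id-H)\le-\E_n\tr H\le\E_n\tr Y_l
 \le2^L\operatorname{rank}P_n\le e^{Cn}.
\]
The function $e^x-1-x$ is nonnegative, and it is at least $e^x/2$ for $x\ge2$.
So, for $x\ge2$, the largest eigenvalue of $H$ exceeds $x$ with probability at
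most $2e^{Cn-x}$. This bound does not depend on the subspace. Let the subspace
increase to $L^2$ and use $e^q-1\le q(1+q)$. Outside an event of probability
$2e^{Cn-x}$ we obtain
\[
 \norm{Y_{l-1}}\le(1+q)\norm{Y_l}+2x/q .
\]
If this holds for all $l=0,\dots,L$, then
$\norm{Y_{-1}}\le e\,(1+2x(L+1)^2)$.

There are at most $e^{Cn}$ pairs $(l,s)$ with $s\in\tau_n\N\cap[0,1]$. Taking
$x=C'n+\lambda$, we get the claimed bound for all these starting times at once.
A general starting time adds at most $\tau_n$, since we can restart at the next
point of $\tau_n\N$.
\end{proof}

\section{Completion of the proofs}\label{sec:completion}

\subsection{The almost sure estimate}

\begin{proof}[Proof of Theorem~\ref{thm:as}]
We prove that
\begin{equation}\label{eq:K0}
 \mathcal K_0:=\sup_{n\ge1}\ \sup_{0<\mu\le1}\frac{\cV_n(\mu)}{\tau_nn^3}
\end{equation}
has finite moments of every order. The theorem follows from this, because
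\[
 \norm{\delta_zf}^2\le C\sum_{n\ge1}\min(1,2^n|z|)^2\norm{P_nf}^2,\qquad
 \norm f_{H^\gamma}^2\le|\bar f|^2+C\sum_{n\ge1}4^{\gamma n}\norm{P_nf}^2 .
\]
Put $v_n=\cV_n^{1/2}\le1$. By \eqref{eq:Lip},
\begin{equation}\label{eq:v-Lip}
 |v_n(\mu)-v_n(\mu')|\le\mu'/\mu-1\qquad(\mu\le\mu').
\end{equation}

\emph{Step 1: two diffusivities.} For $\mu\le\mu'\le\min(2\mu,1)$ let
$\mathcal R(\mu,\mu')=\sup_n(v_n(\mu)-v_n(\mu'))_+$. We claim that, for some
$\delta_1>0$,
\begin{equation}\label{eq:R}
 \E\,\mathcal R(\mu,\mu')^2\le C\mu^{\delta_1}.
\end{equation}
Take an integer $m\ge1$ and $0<h<1$. Let $(\varphi_k)$ be the real
trigonometric orthonormal basis of the frequencies below $2^m$, and put
\[
 \Delta(r)^2=\sum_k\int_r^1\norm{(U^\mu_{r,t}-U^{\mu'}_{r,t})\varphi_k}^2\dd t,
 \qquad\mathcal T=\sum_{a>m}\cV_a(\mu).
\]
Let $\norm f\le1$, $0\le s\le1-h$ and $\theta_t=U^\mu_{s,t}f$. For
$r\in[s,s+h]$, split $\theta_r$ into its frequencies below $2^m$ and the rest.
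Compare the evolution of the first part with its evolution under $U^{\mu'}$.
This gives
\[
 \Big(\int_s^1\norm{P_n\theta_t}^2\dd t\Big)^{1/2}
 \le h^{1/2}+\Big(\sum_{a>m}\norm{P_a\theta_r}^2\Big)^{1/2}+\Delta(r)+v_n(\mu').
\]
For $s>1-h$ the left side is at most $h^{1/2}$. Averaging over $r$ and taking
suprema, we find
\[
 \mathcal R(\mu,\mu')^2\le3h+\frac3h\Big(\mathcal T+\int_0^1\Delta(r)^2\dd r\Big).
\]
Proposition~\ref{prop:all} gives $\E\mathcal T\le C2^{-\beta m/2}$, and
Proposition~\ref{prop:stab} gives $\E\Delta(r)^2\le C2^{(d+2)m}\mu^\delta$.
Choosing $2^m\asymp\mu^{-\delta/(d+3)}$ and $h=2^{-\beta m/4}$ proves
\eqref{eq:R}.

\emph{Step 2: small diffusivities.} Let $\mathcal R_i\le1$ be the supremum of
$\mathcal R(\mu,2^{-i})$ over $2^{-i-1}\le\mu\le2^{-i}$. Using $k+1$ equally
spaced values of $\mu$, \eqref{eq:v-Lip} and \eqref{eq:R}, we get
$\E\mathcal R_i^2\le C(k2^{-\delta_1i}+k^{-2})$. A suitable $k$ gives
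$\E\mathcal R_i^2\le C2^{-\delta_2i}$ with $\delta_2>0$. Fix $p\ge1$ and an
integer $L\ge2p/\delta_2$. For $\mu\le2^{-Ln}$,
\begin{equation}\label{eq:chain}
 v_n(\mu)\le v_n(2^{-Ln})+\sum_{i\ge Ln}\mathcal R_i .
\end{equation}
Since $\E\mathcal R_i^{2p}\le\E\mathcal R_i^2$, the last sum has norm at most
$C_p2^{-n}$ in $L^{2p}(\PP)$. Moreover $\sum_n\tau_n^{-1/2}2^{-n}<\infty$.
Hence these sums contribute to $\mathcal K_0$ a variable in $L^p(\PP)$.

\emph{Step 3: the remaining diffusivities.} Choose at most $CLn2^n$ points in
$[2^{-Ln},1]$, including the endpoints, with consecutive ratios at most
$1+2^{-n}$. By \eqref{eq:v-Lip}, the supremum of $v_n$ over this interval
exceeds its maximum over these points by at most $2^{-n}\le C\tau_n^{1/2}$.
Apply Proposition~\ref{prop:all} at each point, with $n(2+\lambda)$ in place of
$\lambda$. We obtain
\[
 \PP\bigg(\sup_{n\ge1}\ \sup_{2^{-Ln}\le\mu\le1}\frac{\cV_n(\mu)}{\tau_nn^3}
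 >C(1+\lambda)\bigg)\le CL\sum_{n\ge1}n2^ne^{-2n-\lambda}\le CLe^{-\lambda}.
\]
Together with \eqref{eq:chain}, this shows that $\E\mathcal K_0^p<\infty$.
\end{proof}

\subsection{The critical exponent}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
We may assume $\bar\theta_0=0$, and we omit the index $\mu$. For
\eqref{eq:upper}, take $n$ with $\ell_{n+1}<|z|\le\ell_n$. The bound by
$|z|^\beta$ follows from \eqref{eq:E-incr} and \eqref{eq:critical}, and the
bound by $|z|^2/\mu$ from \eqref{eq:energy}.

For \eqref{eq:lower} we first prove that
\begin{equation}\label{eq:anomalous}
 \norm{\theta_0}^2-\E\norm{\theta_1}^2\ge c\norm{\theta_0}^2
 \qquad(0<\mu\le1).
\end{equation}
Anomalous dissipation of this kind was obtained in \cite{FM} under monotonicity
and symmetry assumptions. If $J=-1$, then $\mu>\kappa$ and Poincar\'e's
inequality suffices. Otherwise put
\[
 D_m(t)=\norm{\theta_0}^2-\E\norm{S^m_{0,t}\theta_0}^2\qquad(0\le m\le J+1).
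\]
For $m\le J$, both $D_m$ and $D_{m+1}$ are nondecreasing on $\tau_m\N$, and
$D_m(t)-D_{m+1}(t)=\E\norm{(S^{m+1}_{0,t}-S^m_{0,t})\theta_0}^2$. Let
\[
 k_m=\lceil2^{\beta m/2}\rceil,\qquad T_0=\tau_0,\qquad T_{m+1}=T_m+k_m\tau_m .
\]
Then $T_m\in\tau_m\N$, and $T_m\le1$ by \eqref{eq:time}. Average $D_m$ over the
$k_m$ points of $\tau_m\N$ in $(T_m,T_{m+1}]$, and use \eqref{eq:fluct-grid}
with $n=0$. This gives
\[
 D_m(T_m)\le\Big(1+\frac{C(1+m)}{k_m}\Big)D_{m+1}(T_{m+1}).
\]
The product of these factors converges, so $D_0(\tau_0)\le CD_{J+1}(1)$. By
Proposition~\ref{prop:eddy}, $D_0(\tau_0)\ge c\norm{\theta_0}^2$. This proves
\eqref{eq:anomalous}.

We conclude with the classical flux identity, as in \cite{Yaglom,CET}. For
$F_r(f)=\langle\rho_r*f,f\rangle$, equation \eqref{eq:PDE} and $\diver u=0$
give
\[
 \frac{\mathrm d}{\mathrm dt}F_r(\theta_t)
 =-\frac12\iint\nabla\rho_r(z)\cdot\delta_zu\,|\delta_z\theta_t|^2\dd x\dd z
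 -\mu\int\Delta\rho_r(z)\norm{\delta_z\theta_t}^2\dd z .
\]
Since $|\delta_zu|\le C|z|^\alpha$ and $F_r(\theta_1)\le\norm{\theta_1}^2$,
\[
 F_r(\theta_0)-\E\norm{\theta_1}^2\le C\big(r^{\alpha-1}+\mu r^{-2}\big)\,
 \E\int_0^1\fint_{B_r}\norm{\delta_z\theta_t}^2\dd z\dd t .
\]
As $r\to0$, $F_r(\theta_0)\to\norm{\theta_0}^2$. By \eqref{eq:anomalous}, the
left side is therefore at least $\frac c2\norm{\theta_0}^2$ for
$r\le r_0(\theta_0)$, which proves \eqref{eq:lower}.
\end{proof}

\subsection{The logarithmic loss}

\begin{proof}[Proof of Proposition~\ref{prop:loss}]
Fix an integer $L\ge1$, let $m$ be large, and put $n=m+L$. Freeze the shifts
and the levels $<m$. Take at least $c2^{dm}$ integral curves $\gamma_i$ of
$u_{<m}$ on $[0,\tau_m]$, with starting points at mutual distance at least
$8C_1\ell_m$, where $C_1$ is a large constant. Let $E_i$ be the event that all
wavelets of the levels $m,\dots,m+2L$, born in $[0,\tau_m)$ within $C_1\ell_m$
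of $\gamma_i$, have zero coefficients. These events involve disjoint sets of
coefficients, and each has probability at least $p_0^{C(L)}$. So one of them
occurs with probability tending to one as $m\to\infty$.

Suppose that $E_i$ occurs. The levels $m,\dots,m+2L$ then vanish on
$B_{\ell_m}(\gamma_i(t))$. Hence, on $B_{\ell_n}(\gamma_i(t))$,
\[
 |u-\dot\gamma_i|\le C(\lambda_m\ell_n+A_{m+2L})\le C2^{-\alpha\beta L}A_n .
\]
Let $\phi_t$ be the multiple of $\rho_{\ell_n}(\cdot-\gamma_i(t))$ with unit
norm, and take $\theta_0=\phi_0$. By Duhamel's formula,
\[
 \norm{\theta^\mu_t-\phi_t}\le Ct\big(2^{-\alpha\beta L}\lambda_n+\mu\ell_n^{-2}\big)
 \qquad(t\le\tau_m).
\]
For small $\mu$ and $t\le c2^{\alpha\beta L}\tau_n\le\tau_m$, the right side is
at most $1/4$. For these times and $|z|=\ell_n$ we get
$\norm{\delta_z\theta^\mu_t}\ge\sqrt2-\frac12$, and so
\[
 \int_0^1\norm{\delta_z\theta^\mu_t}^2\dd t\ge c2^{\alpha\beta L}|z|^{1-\alpha}.
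\]
Letting $m\to\infty$, we see that almost surely the best constant in
\eqref{eq:as} without the logarithm is at least $c2^{\alpha\beta L}$. Since $L$
is arbitrary, it is infinite.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABK}
S.~Armstrong, A.~Bou-Rabee, and T.~Kuusi, \emph{Superdiffusion and anomalous
regularization in self-similar random incompressible flows}, 2026,
arXiv:2601.22142.

\bibitem{AV}
S.~Armstrong and V.~Vicol, \emph{Anomalous diffusion by fractal
homogenization}, Ann. PDE \textbf{11} (2025), 2.

\bibitem{BSW}
J.~Burczak, L.~Sz\'ekelyhidi, Jr., and B.~Wu, \emph{Scalar anomalous
dissipation and optimal regularity via iterated homogenization}, 2026,
arXiv:2604.13912.

\bibitem{CCS}
M.~Colombo, G.~Crippa, and M.~Sorella, \emph{Anomalous dissipation and lack of
selection in the Obukhov--Corrsin theory of scalar turbulence}, Ann. PDE
\textbf{9} (2023), 21.

\bibitem{CET}
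P.~Constantin, W.~E, and E.~S. Titi, \emph{Onsager's conjecture on the energy
conservation for solutions of Euler's equation}, Comm. Math. Phys.
\textbf{165} (1994), 207--209.

\bibitem{Corrsin}
S.~Corrsin, \emph{On the spectrum of isotropic temperature fluctuations in an
isotropic turbulence}, J. Appl. Phys. \textbf{22} (1951), 469--473.

\bibitem{DL}
C.~De Lellis, \emph{An Obukhov-Corrsin-Yaglom law for a kinematic model of
turbulence}, 2026, arXiv:2611.07076.

\bibitem{DE}
T.~D. Drivas and G.~L. Eyink, \emph{A Lagrangian fluctuation--dissipation
relation for scalar turbulence. Part I. Flows with no bounding walls},
J. Fluid Mech. \textbf{829} (2017), 153--189.

\bibitem{DGP}
T.~D. Drivas, L.~Galeati, and U.~Pappalettera, \emph{Anomalous dissipation and
regularization in isotropic Gaussian turbulence}, 2025, arXiv:2509.10211.

\bibitem{FM}
C.~Fefferman and S.~Mayboroda, \emph{Richardson dispersion and anomalous
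dissipation for the random velocity model with controlled sweeping}, 2026,
arXiv:2611.07694.

\bibitem{GGM}
L.~Galeati, F.~Grotto, and M.~Maurelli, \emph{Anomalous regularization in
Kraichnan's passive scalar model}, Probab. Theory Related Fields \textbf{196}
(2026), 255--291.

\bibitem{HCR}
E.~Hess-Childs and K.~Rowan, \emph{Turbulent and intermittent phenomena in a
universal total anomalous dissipator}, 2025, arXiv:2508.00115.

\bibitem{JMDSE}
R.~Jimenez, S.~Mayboroda, C.~De Lellis, D.~N. Spergel, and M.~Engelstein,
\emph{Eddies that ride the flow: a model of turbulence with Richardson
dispersion and anomalous dissipation}, 2026, arXiv:2611.07121.

\bibitem{Lieb}
E.~H. Lieb, \emph{Convex trace functions and the Wigner--Yanase--Dyson
conjecture}, Adv. Math. \textbf{11} (1973), 267--288.

\bibitem{LP}
E.~Luongo and U.~Pappalettera, \emph{Transport by rough Ornstein--Uhlenbeck
flows: well-posedness and turbulent properties}, 2026, arXiv:2612.40727.

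\bibitem{Minsker}
S.~Minsker, \emph{On some extensions of Bernstein's inequality for self-adjoint
operators}, Statist. Probab. Lett. \textbf{127} (2017), 111--119.

\bibitem{Nash}
J.~Nash, \emph{Continuity of solutions of parabolic and elliptic equations},
Amer. J. Math. \textbf{80} (1958), 931--954.

\bibitem{Obukhov}
A.~M. Obukhov, \emph{The structure of the temperature field in a turbulent
flow}, Izv. Akad. Nauk SSSR Ser. Geogr. Geofiz. \textbf{13} (1949), 58--69.

\bibitem{RowanD}
K.~Rowan, \emph{On anomalous diffusion in the Kraichnan model and
correlated-in-time variants}, Arch. Ration. Mech. Anal. \textbf{248} (2024), 93.

\bibitem{RowanS}
K.~Rowan, \emph{The Obukhov--Corrsin spectrum of passive scalar turbulence
through anomalous regularization}, 2025, arXiv:2512.02853.

\bibitem{Tropp}
J.~A. Tropp, \emph{Freedman's inequality for matrix martingales}, Electron.
Commun. Probab. \textbf{16} (2011), 262--270.

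\bibitem{Yaglom}
A.~M. Yaglom, \emph{On the local structure of a temperature field in a
turbulent flow}, Dokl. Akad. Nauk SSSR \textbf{69} (1949), 743--746.

\end{thebibliography}
\end{document}
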